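\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Par}{Par}

\title[Graphical small cancellation groups]{Graphical small cancellation groups: products of trees and coarse invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphical small cancellation group contains its relator graphs isometrically. We prove a converse. The Cayley graph of a finitely generated graphical $C'(1/6)$ group has a bi-Lipschitz embedding into a finite product of trees and tree-like unions of relators. The number of factors and the distortion are universal. As a consequence, such a group embeds coarsely into a Hilbert space, has property A, or has finite asymptotic dimension if and only if its relators do so uniformly, and it has the same $L^p$ compression as its relators. We also show that an infinite, finitely generated classical $C'(1/6)$ group, finitely presented or not, embeds quasi-isometrically into a finite product of trees and has Lipschitz free space isomorphic to $\ell^1$.
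\end{abstract}
\maketitle

\section{Introduction}

In \cite{Gro03}, Gromov introduced \emph{graphical small cancellation} as a way of placing prescribed graphs inside a Cayley graph. A graph $\Gamma$ with edges labelled by a finite set $S$ defines the group
\[
G(\Gamma)=\langle\, S \mid \text{labels of closed paths in }\Gamma\,\rangle .
\]
The components of $\Gamma$ are called \emph{relators}, and classical presentations are those whose relators are cycles. Under the $C'(1/6)$ condition (Definition~\ref{defn:sc}), every relator embeds isometrically into the Cayley graph \cite{Oll06,GS18}. Osajda \cite{Osa20} found such labellings for general sequences of graphs of large girth. He obtained groups which contain expanders isometrically, and groups without property A which embed coarsely into a Hilbert space.

Thus any bad coarse behaviour of the relators passes to the group. It is natural to ask whether the group can be worse than its relators. For instance, if the relators embed uniformly coarsely into a Hilbert space, does $G(\Gamma)$ embed? For equivariant properties the group can indeed be worse, since a finite graph can define an infinite group with property (T) \cite{Gro03,OW07}.

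For coarse properties, to our knowledge, only special cases of the problem have been settled. If $\Gamma$ is finite then $G(\Gamma)$ is hyperbolic. If the relators are cycles, then $G(\Gamma)$ embeds quasi-isometrically into $\ell^1$ by Arzhantseva--Osajda \cite{AO15}, and has Assouad--Nagata dimension at most $2$ by Sledd \cite{Sle}. For more general relators, coarse embeddings were constructed in \cite{AO14,Osa20} from walls in the relators, under additional separation and lacunarity hypotheses. For the different graphical $C(3)$--$T(6)$ condition, a dimension bound was recently given in \cite{BCGO}. We solve the problem for all graphical $C'(1/6)$ presentations by means of one embedding theorem.

\subsection{Embedding into finite products of trees of relators}
By a \emph{tree} we mean an $\R$--tree. A \emph{tree of relators} is a space built from a point by repeatedly attaching copies of relators and of the unit interval, each along a single point (Definition~\ref{defn:treeofrel}). Products carry the $\ell^1$--metric.

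\begin{thm}\label{thm:main}
Let $\Gamma$ be a $C'(1/6)$ graph labelled by a finite set, and let $X$ be the Cayley graph of $G(\Gamma)$. There is a map $f$ from $X$ to a product of $60$ trees and $60$ trees of relators such that
\[
\tfrac1{270}\,d(x,y)\le d(f(x),f(y))\le 10080\,d(x,y)\qquad\text{for all }x,y\in X .
\]
\end{thm}

The graph $\Gamma$ may have infinitely many components, infinite components, and label-preserving automorphisms. The map $f$ is not equivariant, and we have not optimized the constants.

\begin{cor}\label{cor:classical}
Every finitely generated classical $C'(1/6)$ group embeds quasi-isometrically into a product of $180$ trees.
\end{cor}

\begin{rem}
For finite presentations, an embedding into a product of trees follows from the theorem of Buyalo--Dranishnikov--Schroeder on hyperbolic groups \cite{BDS07}. The form of Theorem~\ref{thm:main} is that of the embedding theorems of Mackay--Sisto \cite{MS13} and Hume \cite{Hum17} for relatively hyperbolic groups. Their proofs use that peripheral cosets have uniformly bounded projections to each other. In our setting two relators can overlap in arbitrarily long paths, and one edge can lie in infinitely many relators.
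\end{rem}

Let us describe the proof. Let $X_0$ be a vertex, and let $X_k$ be the union of $X_{k-1}$ with all relators and edges which meet it. The main intermediate result is that this exhaustion has exponentially contracting retractions. Throughout, $\theta=\sqrt{2/3}$.

\begin{prop}\label{prop:retract}
There are retractions $r_k\colon X_k\to X_{k-1}$ such that, for all $0\le j<k$, the composition $r_{j+1}\circ\dots\circ r_k$ is $6\theta^{k-j}$--Lipschitz on every edge of $X_k$ which is not in $X_{k-1}$.
\end{prop}

The combinatorics of the exhaustion is familiar from systolic geometry \cite{JS06,Osa08,OP18}. The point of Proposition~\ref{prop:retract} is that the contraction holds in the word metric, whatever the sizes of the relators. At the constant $1/6$, the direct estimate for one layer gives no uniform contraction, so we treat two layers at a time.

The map $f$ is then extended one layer at a time. A new layer is recorded in two of the factors. In one of them we attach copies of the new relators, and in the other we attach a tree which accounts for their overlaps. Making room for these attachments disturbs the distances recorded earlier. We therefore use each factor only once in every $60$ layers, and Proposition~\ref{prop:retract} makes the loss smaller than the gain. Spreading a layer over several trees is in the spirit of \cite{BDS07}. That long ears attached along short arcs leave room for Lipschitz extension was exploited for outerplanar graphs by Gupta--Newman--Rabinovich--Sinclair \cite{GNRS04}.

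\subsection{Coarse invariants}
A family of metric spaces has a property \emph{uniformly} if all of its members have it with the same dimensions, constants and control functions. Its \emph{$L^p$ compression} is the supremum of those $\alpha\in[0,1]$ for which, for some $C$, every member has a $C$--Lipschitz map $\varphi$ to an $L^p$ space with $\|\varphi(x)-\varphi(y)\|\ge d(x,y)^\alpha/C-C$.

\begin{thm}\label{thm:coarse}
Let $\Gamma$ be a $C'(1/6)$ graph labelled by a finite set, and let $1\le p<\infty$. Then $G(\Gamma)$ has any one of the following properties if and only if the relators have it uniformly:
\begin{enumerate}
\item finite asymptotic dimension;
\item finite asymptotic Assouad--Nagata dimension;
\item property A;
\item coarse embeddability into an $L^p$ space;
\item quasi-isometric embeddability into an $L^1$ space;
\item quasi-isometric embeddability into a finite product of trees.
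\end{enumerate}
Moreover, $G(\Gamma)$ has the same $L^p$ compression as its family of relators.
\end{thm}

Our last result concerns the \emph{Lipschitz free space} $\mathcal F(G)$. This is the completion of the space of finitely supported functions on $G$ with sum zero in the transportation norm. Gartland \cite{Gar} proved that $\mathcal F(G)$ is isomorphic to $\ell^1$ when $G$ is an infinite hyperbolic group. Proposition~\ref{prop:retract} shows that this does not characterize hyperbolicity among finitely generated groups.

\begin{thm}\label{thm:free}
If $G$ is an infinite, finitely generated classical $C'(1/6)$ group, then $\mathcal F(G)$ is isomorphic to $\ell^1$.
\end{thm}

Two questions are left open.

\begin{ques}
Does every finitely generated classical $C'(1/6)$ group embed quasi-isometrically into a product of two trees? Can the trees have bounded valence?
\end{ques}

\begin{ques}
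Does Theorem~\ref{thm:coarse} hold under Gruber's weaker condition $Gr'(1/6)$ \cite{Gru15}, which compares a piece only with the simple cycles containing it?
\end{ques}

\subsection*{Overview}
Section~\ref{sec:prelim} contains the definitions and the facts we need about intersections of relators. Proposition~\ref{prop:retract} is proved in Section~\ref{sec:retract}, and Theorem~\ref{thm:main} in Section~\ref{sec:embed}. We deduce Corollary~\ref{cor:classical} and Theorem~\ref{thm:coarse} in Section~\ref{sec:coarse}, and prove Theorem~\ref{thm:free} in Section~\ref{sec:free}.

\section{Preliminary}\label{sec:prelim}

Connected graphs are regarded as geodesic spaces with edges of length $1$. We use the girth form of the small cancellation condition, as in \cite{AO14}.

\begin{defn}\label{defn:sc}
Let $\Gamma$ be a graph whose edges are oriented and labelled by a finite set $S$, so that non-backtracking paths have freely reduced labels. A non-backtracking edge path $p$ is a \emph{piece} if some path with the same label is not the image of $p$ under a label-preserving automorphism of $\Gamma$. The graph $\Gamma$ is $C'(\lambda)$ if every piece is shorter than $\lambda$ times the girth of the component containing it.
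\end{defn}

A classical $C'(\lambda)$ presentation, with proper powers allowed, gives a $C'(\lambda)$ disjoint union of cycles. From now on $\Gamma$ is $C'(1/6)$, $G=G(\Gamma)$, and $X$ is the Cayley graph of $(G,S)$ with a base vertex $o$. Components which are trees impose no relations, and we discard them.

Every label-preserving map from a relator to $X$ is an isometric embedding \cite[Lemma~2.15]{GS18}. We call its image $\Theta$ a \emph{cell}, and we let $g(\Theta)$ be its girth. We also count as cells the set $\{o\}$ and every edge of $X$ whose label does not occur in $\Gamma$. For these we put $g(\Theta)=1$. The cells cover $X$ and have the following properties.
\begin{enumerate}
\item[(C1)] Every open ball of radius $g(\Theta)/2$ in $\Theta$ is a tree.
\item[(C2)] If $\Theta\ne\Theta'$, then every non-backtracking path in $\Theta\cap\Theta'$ is shorter than $g(\Theta)/6$.
\end{enumerate}
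Indeed, a nontrivial edge path as in (C2) has two lifts to $\Gamma$. If an automorphism of $\Gamma$ carried one to the other, then $\Theta$ and $\Theta'$ would be equal. So the lifts are pieces.

\begin{defn}\label{defn:treeofrel}
A \emph{tree of relators} is a union $Y=\bigcup_{n\ge0} Y_n$ with its path metric. Here $Y_0$ is a point, called the \emph{root}, and $Y_{n+1}$ is obtained from $Y_n$ by attaching a family of copies of relators and of $[0,1]$. Each copy is attached by identifying one of its points with a point of $Y_n$. The copies are called \emph{blocks}.
\end{defn}

Statements like Corollary~\ref{cor:cells} below are well known (see \cite{OP18}). We give a proof which needs no finiteness assumption. Indices are taken modulo $m$.

\begin{lem}\label{lem:chain}
Let $2\le m\le 6$, let $\Theta_1,\dots,\Theta_m$ be cells, and let $v_i$ be a vertex of $\Theta_{i-1}\cap\Theta_i$. There are a finite simplicial tree $D$, a combinatorial map $D\to X$ and vertices $\tilde v_i\mapsto v_i$ such that each arc $[\tilde v_i,\tilde v_{i+1}]$ is mapped into $\Theta_i$.
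\end{lem}

\begin{proof}
Choose paths $\gamma_i$ in $\Theta_i$ from $v_i$ to $v_{i+1}$. Choose a van Kampen diagram $D\to X$ for $\gamma_1\cdots\gamma_m$ in which the boundary of each face $\Pi$ is mapped into a cell $\Theta_\Pi$. Make these choices so as to minimize first the number of faces and then the number of edges of $D$. It suffices to show that $D$ has no faces.

No edge $e$ has the same face on both sides. Otherwise the boundary of this face is $e\alpha e^{-1}\beta$ with $\alpha$ and $\beta$ closed, and we can delete $e$ together with the subdiagram enclosed by one of them. If two faces $\Pi,\Pi'$ share an edge then $\Theta_\Pi\ne\Theta_{\Pi'}$, since otherwise we can merge them. If $\Pi$ has an edge on $\gamma_i$ then $\Theta_\Pi\neq\Theta_i$, since otherwise we can push $\gamma_i$ across $\Pi$.

Suppose that $\partial\Pi$ is cut into subpaths, each shared with one other face or with one $\gamma_i$. By (C2), each subpath is homotopic in $\Theta_\Pi$ to a path shorter than $g(\Theta_\Pi)/6$. If there were at most six subpaths, the label of $\partial \Pi$ would be freely trivial, and the number of faces would not be minimal. So there are at least seven.

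Assume that $D$ has a face, and let $D'$ be a maximal subdiagram homeomorphic to a disc. Its boundary is cut by at most $m$ vertices, called corners, into subpaths of the $\gamma_i$. Hence $D'$ has $F\ge2$ faces. After erasing the vertices of degree $2$, let $D'$ have $V$ vertices and $E$ arcs. Let a face $\Pi$ have $a(\Pi)$ interior arcs, $b(\Pi)$ boundary arcs, and $n(\Pi)$ corners in the interiors of its boundary arcs. Then $a+b+n\ge7$ for every face. Since $V-E+F=1$ and $3V\le 2E$, we obtain the contradiction
\[
6\le 6F-2E=\sum_\Pi\bigl(6-a(\Pi)-2b(\Pi)\bigr)\le\sum_\Pi\bigl(n(\Pi)-1\bigr)\le m-F<6 .\qedhere
\]
\end{proof}

Let $W$ be the graph whose vertices are the cells, two distinct cells being adjacent when they meet.

\begin{cor}\label{cor:cells}
\begin{enumerate}
\item If $\Theta\ne\Theta'$, then $\Theta\cap\Theta'$ is empty or a tree of diameter less than $g(\Theta)/6$.
\item Three cells which meet pairwise have a common vertex.
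\item $W$ has no induced cycle of length $4$, $5$ or $6$.
\item The complex obtained from $W$ by filling in all triangles is simply connected.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma~\ref{lem:chain} with $m=2$ and use (C2). For (2), take $m=3$ and the median of the $\tilde v_i$.

For (3), apply the lemma to an induced cycle and put $I_i=[\tilde v_i,\tilde v_{i+1}]$. The arc $I_1$ is covered by the other $I_i$, and it misses $I_3,\dots,I_{m-1}$. So it is covered by $I_2$ and $I_m$, both of which meet it. Then $I_2$ meets $I_m$, which gives a chord.

Item (4) is the usual nerve argument. Every loop in $W$ arises from a loop in $X$ by cutting it into subpaths and choosing a cell for each. The cells through a vertex are pairwise adjacent, so the resulting homotopy class depends only on the homotopy class of the loop in $X$. It is trivial for loops inside a cell, and these normally generate $\pi_1(X)$.
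\end{proof}

We shall use the local-to-global theorem for weakly modular graphs. Consider the following conditions on a connected graph, for a vertex $u$ and an integer $k\geq1$. Both are trivial for $k=1$.
\begin{enumerate}
\item[(T$_k$)] Two adjacent vertices at distance $k$ from $u$ have a common neighbour at distance $k-1$ from $u$.
\item[(Q$_k$)] If two distinct non-adjacent vertices at distance $k$ from $u$ have a common neighbour at distance $k+1$ from $u$, then they have one at distance $k-1$ from $u$.
\end{enumerate}

\begin{thm}[{\cite[Theorem~3.1]{CCHO20}}]\label{thm:ccho}
Suppose that a connected graph satisfies $(\mathrm T_2)$ and $(\mathrm Q_2)$ for every $u$, and becomes simply connected when its triangles and squares are filled in. Then it satisfies $(\mathrm T_k)$ and $(\mathrm Q_k)$ for all $u$ and $k$.
\end{thm}

\section{Contracting retractions in the Cayley graph $X$}\label{sec:retract}

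In this section we prove Proposition~\ref{prop:retract}. The \emph{level} of a cell is its distance from $\{o\}$ in $W$, so $X_k$ is the union of the cells of level at most $k$. A \emph{parent} of a cell $\Theta$ of level $k\ge1$ is a cell of level $k-1$ which meets $\Theta$. We write $\Par(\Theta)$ for the set of parents.

\subsection{Parents of a cell}

\begin{lem}\label{lem:parents}
\begin{enumerate}
\item Any two parents of a cell meet.
\item If two cells $A,A'$ of level $k\ge1$ meet, then $\Par(A)\subseteq\Par(A')$ or $\Par(A')\subseteq\Par(A)$. In particular, they have a common parent.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that Theorem~\ref{thm:ccho} applies to $W$. Let $v\ne w$ be at distance $2$ from $u$, and choose paths $u,a,v$ and $u,b,w$. Suppose that $v$ and $w$ are adjacent and that neither $a$ nor $b$ is adjacent to both. Then $a,v,w,b$ or $u,a,v,w,b$ is an induced cycle, which is impossible. This gives (T$_2$). Suppose next that $v$ and $w$ are not adjacent and have a common neighbour $z$ at distance $3$ from $u$. A shortest path from $v$ to $w$ inside $\{v,a,u,b,w\}$ forms with $z$ an induced cycle of length $4$, $5$ or $6$. So (Q$_2$) holds vacuously.

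Hence (T$_k$) and (Q$_k$) hold for $u=\{o\}$. Two disjoint parents of a cell would have a common parent and give an induced $4$--cycle. This proves (1).

For (2), suppose that $C\in\Par(A)\setminus\Par(A')$ and $C'\in\Par(A')\setminus\Par(A)$. Then $k\ge2$. By (T$_k$), the cells $A$ and $A'$ have a common parent $E$, which meets $C$ and $C'$ by (1). Let $F$ be a common parent of $C$ and $E$, and let $F'$ be one of $E$ and $C'$. By (1), $F$ meets $F'$. A shortest path from $C$ to $C'$ inside $\{C,F,F',C'\}$ now forms with $A$ and $A'$ an induced cycle of length $4$, $5$ or $6$. This contradicts Corollary~\ref{cor:cells}.
\end{proof}

\subsection{The base and the centre of a cell}
Let $\Theta$ be a cell of level $k\ge1$, and put $g=g(\Theta)$. Its \emph{base} and its \emph{core} are
\[
B_\Theta=\Theta\cap X_{k-1}=\bigcup_{A\in\Par(\Theta)}\Theta\cap A,\qquad\qquad K_\Theta=\bigcap_{A\in\Par(\Theta)}\Theta\cap A .
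\]
The trees $\Theta\cap A$ meet pairwise, by Lemma~\ref{lem:parents}(1) and Corollary~\ref{cor:cells}(2). So $B_\Theta$ is connected and has diameter less than $g/3$, and it is a finite tree by (C1). By the Helly property for subtrees of a tree, $K_\Theta$ is a nonempty subtree.

Let $2\kappa_\Theta<g/6$ be the length of a longest arc in $K_\Theta$. We call its midpoint $c=c_\Theta$ the \emph{centre} of $\Theta$. For $x\in \Theta$ put
\[
t(x)=d(c,x)/g,\qquad\text{and let}\qquad U_\Theta=\{x\in\Theta : t(x)<1/2\}.
\]
Then $U_\Theta$ is a tree containing $B_\Theta$. For $x\in U_\Theta$, let $\rho(x)$ be the projection of $x$ to $B_\Theta$ in this tree. We call $[x,\rho(x)]$ the \emph{descending arc} of $x$. Note that $\rho$ is locally constant on $U_\Theta\setminus B_\Theta$, and that $\rho(x)\in[c,x]$.

\begin{lem}\label{lem:base}
\begin{enumerate}
\item Every $b\in B_\Theta$ satisfies $d(c,b)<g/6-\kappa_\Theta$.
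\item Let $\Theta'\neq\Theta$ have level $k$, and let $x\in\Theta\cap\Theta'$. Then $t(x)<1/3$ in both cells, and $x$ has the same descending arc in both cells.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b\in\Theta\cap A$. This tree contains an arc of length $2\kappa_\Theta$ with midpoint $c$. The arc from $b$ to one of its two ends passes through $c$. So $d(b,c)+\kappa_\Theta<g/6$.

(2) The two cells have a common parent, so $\Theta\cap\Theta'$ meets $B_\Theta$ by Corollary~\ref{cor:cells}(2). Together with (1), this gives $t<1/3$ on $\Theta\cap\Theta'$. Being a subtree of $U_\Theta$ which meets $B_\Theta$, the set $\Theta\cap\Theta'$ contains the descending arc of $x$ in $\Theta$. By symmetry $\Theta\cap\Theta'\subseteq U_{\Theta'}$. So this arc lies in $U_{\Theta'}$ and meets $X_{k-1}$ exactly in its endpoint. Hence it is also the descending arc in $\Theta'$.
\end{proof}

\begin{rem}\label{rem:glue}
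We shall define several maps on $X_k$ one cell at a time. Where $t(x)\le1/3$, the value will depend only on the descending arc of $x$. By Lemma~\ref{lem:base}(2), the definitions in different cells then agree.
\end{rem}

The next lemma is the source of the contraction.

\begin{lem}\label{lem:oneparent}
Let $\Theta$ have level $k\ge2$. With at most one exception, every parent $A$ of $\Theta$ satisfies
\[
d(c_A,x)<g(A)/3+\kappa_A\qquad\text{for all }x\in\Theta\cap A .
\]
\end{lem}

\begin{proof}
We show that among any two distinct parents $A,A'$, one has this property. By Lemma~\ref{lem:parents} they meet, and we may assume that $\Par(A)\subseteq\Par(A')$. By Corollary~\ref{cor:cells}(2), the tree $A\cap A'$ meets $A\cap C$ for every $C\in\Par(A)$. By the Helly property in $U_A$, it meets $K_A$. So it lies within distance $\kappa_A+g(A)/6$ of $c_A$. Finally, $\Theta\cap A$ meets $A\cap A'$ and has diameter less than $g(A)/6$.
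\end{proof}

\subsection{Construction of the retractions}
An edge has \emph{level $k$} if it lies in $X_k$ but not in $X_{k-1}$. A map has \emph{speed at most $v$ at level $k$} if it is $v$--Lipschitz on every closed edge of level $k$, parametrized by arc length. If $\Theta$ has level $k$, then it misses all cells of level less than $k-1$. So all edges of $B_\Theta$ have level $k-1$. Every retraction $X_k\to X_{k-1}$ below sends each cell $\Theta$ of level $k$ into $B_\Theta$. Therefore speeds at consecutive levels multiply under composition.

\begin{proof}[Proof of Proposition~\ref{prop:retract}]
Let $r_k$ be the identity on $X_{k-1}$. We define it on a cell $\Theta$ of level $k$ according to the parity of $k$. In both cases $r_k=\rho$ where $t\le1/3$, so Remark~\ref{rem:glue} applies.

{\bf Case 1: $k$ is odd.} For $x\in U_\Theta$, let $r_k(x)$ be the point of $[c,\rho(x)]$ whose distance from $c$ is
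\[
\min\{\,d(c,\rho(x)),\ g/2-d(c,x)\,\}.
\]
Put $r_k=c$ on $\Theta\setminus U_\Theta$. This map has speed at most $1$. By Lemma~\ref{lem:base}(1),
\begin{equation}\label{eq:idle}
r_k(x)=\rho(x)\qquad\text{whenever } d(c,x)<g/3+\kappa_\Theta .
\end{equation}

{\bf Case 2: $k$ is even.} Choose a parent $A$ of $\Theta$ such that every other parent $A'$ satisfies the conclusion of Lemma~\ref{lem:oneparent}. The set $\Theta\cap A'$ is connected and misses $B_{A'}\subseteq X_{k-2}$. So \eqref{eq:idle}, applied in $A'$, shows that $r_{k-1}$ is constant on $\Theta\cap A'$.

Let $m$ be the midpoint of a longest arc of the tree $\Theta\cap A$. For $b\in B_\Theta$, let $b'$ be its projection to $\Theta\cap A$ in $B_\Theta$. The arc $[b',m]$ is shorter than $g/12$. If $b\ne b'$, then $b\in\Theta\cap A'$ for some parent $A'\ne A$. As $\Theta\cap A'$ meets $\Theta\cap A$, it contains $[b,b']$. So this arc is shorter than $g/6$, and $r_{k-1}$ is constant on it.

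For $x\in U_\Theta$ with $b=\rho(x)$, we let $r_k(x)$ depend on $t=t(x)$ as follows. It equals $b$ for $t\le1/3$. It moves linearly from $b$ to $b'$ for $t\in[1/3,3/8]$, and linearly from $b'$ to $m$ for $t\in[3/8,1/2]$. Put $r_k=m$ on $\Theta\setminus U_\Theta$. The speeds in the two moving stages are at most
\[
\frac{g/6}{g/24}=4\qquad\text{and}\qquad\frac{g/12}{g/8}=\frac23 .
\]
During the first stage $r_{k-1}\circ r_k$ does not move. So at level $k$, the map $r_k$ has speed at most $4$, and $r_{k-1}\circ r_k$ has speed at most $2/3=\theta^2$.

Now group the factors of $r_{j+1}\circ\dots\circ r_k$ into pairs $r_{2i-1}\circ r_{2i}$. At most one even factor and one odd factor are left over. The speed at level $k$ is therefore at most $4\theta^{k-j-2}=6\theta^{k-j}$.
\end{proof}

\section{Quasi-isometric embedding into a product of trees of relators}\label{sec:embed}

This section proves Theorem~\ref{thm:main}. We first embed a single layer, and then assemble the layers.

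\subsection{Embedding one layer}
Fix $k\ge1$. Let $\delta_k$ be the path pseudo-metric on $X_k$ in which the edges of $X_{k-1}$ have length zero. Let $|x|$ be the $\delta_k$--distance from $x$ to $X_{k-1}$. Since $X_{k-1}$ is connected, we have $\delta_k(x,y)\le|x|+|y|$, and one of the following holds:
\begin{equation}\label{eq:dichotomy}
\delta_k(x,y)=|x|+|y|,\quad\text{or $x$ and $y$ are joined along edges of level $k$ by a path of length $\delta_k(x,y)$.}
\end{equation}
As $r_k$ is a retraction of speed at most $4$, we have $d(x,r_k(x))\le5|x|$. In either case of \eqref{eq:dichotomy} it follows that
\begin{equation}\label{eq:upper}
d(x,y)\le d(r_k(x),r_k(y))+5\delta_k(x,y)\qquad\text{for all }x,y\in X_k .
\end{equation}

For $i=1,2$ we now define a retraction $s^i_k\colon X_k\to X_{k-1}$, a pointed space $(Z^i_k,*)$, and a map $e^i_k\colon X_k\to Z^i_k$ which sends $X_{k-1}$ to $*$. Put $t_n=(10+n)/30$, so that $t_0=1/3$ and $t_5=1/2$. Below, $x$ lies in a cell $\Theta$ of level $k$ and $t=t(x)$.

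{\bf The first pair of maps.} The point $s^1_k(x)$ equals $\rho(x)$ for $t\le t_0$, moves linearly along $[\rho(x),c]$ for $t\in[t_0,t_1]$, and equals $c$ for $t\ge t_1$.

The space $Z^1_k$ is the wedge of disjoint copies of the cells of level $k$, with all centres identified to $*$. We put $e^1_k(x)=*$ for $t\le t_1$. For $t\ge t_2$ we let $e^1_k(x)$ be $x$ itself, in the copy of $\Theta$. For $t\in[t_1,t_2]$ it is the point of $[c,x]$ at distance $12(t-t_1)g$ from $c$, in the same copy.

{\bf The second pair of maps.} The point $s^2_k(x)$ equals $\rho(x)$ for $t\le t_4$, moves linearly along $[\rho(x),c]$ for $t\in[t_4,t_5]$, and equals $c$ for $t\ge t_5$.

To define $Z^2_k$, take the union in $X$ of $X_{k-1}$ and all $U_\Theta$ with $\Theta$ of level $k$. Collapse $X_{k-1}$ to $*$ and use the path metric. By Lemma~\ref{lem:base}(2), every point $x$ of this space has a unique descending arc. Call its length $h(x)$ the height of $x$. Every edge is traversed monotonically in height, and the only downward direction at a point is along its descending arc. An embedded circle would have two downward directions at its highest point. So $Z^2_k$ is a tree.

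Let $\phi(t)$ be $1$ for $t\le t_3$, be $0$ for $t\ge t_4$, and be linear in between. For $x\in U_\Theta$, let $e^2_k(x)$ be the point at height $\phi(t)h(x)$ on the descending arc of $x$. Put $e^2_k=*$ on $\Theta\setminus U_\Theta$.

All four maps are well defined by Remark~\ref{rem:glue}.

\begin{lem}\label{lem:layer}
\begin{enumerate}
\item At level $k$, the map $s^i_k$ has speed at most $5$ and $e^i_k$ has speed at most $14$.
\item Every edge of level $k$ is a finite union of intervals, on each of which $s^i_k$ is constant or $e^i_k=*$.
\item For $x,y\in X_k$ put $\Delta_i=d(e^i_k(x),e^i_k(y))$. Then $\delta_k(x,y)\le27(\Delta_1+\Delta_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The point $s^i_k(x)$ travels less than $g/6$ while $x$ travels $g/30$. The map $e^1_k$ has speed at most $12$. As $x$ moves upwards at unit speed, the derivative of $\phi(t)h$ is $\phi+h\phi'/g$. This lies in $[-14,1]$, because $\phi'=-30$ and $h\le 14g/30$ when $t_3<t<t_4$. This proves (1). Item (2) is immediate from the definitions.

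For (3), call a point \emph{low} if it lies in $X_{k-1}$ or has $t\le t_3$. If $z$ is low then $|z|\le d(e^2_k(z),*)$. If not, then $|z|\le d(c,z)=d(e^1_k(z),*)$.

If $x$ and $y$ are both low, then $e^2_k$ sends them to their own images in $Z^2_k$. So $\delta_k(x,y)\le\Delta_2$. We may thus assume that $x\in\Theta$ has $t(x)>t_3$. If $y\in\Theta$ and $t(y)\ge t_2$, then $\Delta_1$ is the distance from $x$ to $y$ in $\Theta$. So $\delta_k(x,y)\le\Delta_1$.

In the remaining case, $e^1_k(y)$ lies outside the copy of $\Theta$ or within $t_2g$ of $*$. Since $t_2/t_3=12/13$, we get
\[
\Delta_1\ge d(c,x)-t_2g\ge d(c,x)/13 .
\]
Both points $e^i_k(x)$ are within $d(c,x)\le13\Delta_1$ of $*$. Hence both points $e^i_k(y)$ are within $14\Delta_1+\Delta_2$ of $*$. Therefore $\delta_k(x,y)\le|x|+|y|\le27\Delta_1+\Delta_2$.
\end{proof}

\subsection{Assembling the layers: completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
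Put $\varepsilon=1/1000$ and note that $84\,\theta^{59}\le\varepsilon$. Congruences are taken modulo $60$.

{\bf Step 1: Constructing the factors.}
Fix $i\in\{1,2\}$ and $j\in\{1,\dots,60\}$. We define a map $F=F^i_j$ on $X_k$, together with its target, by induction on $k$. For $k=0$ the target is a point. Suppose that $F$ is defined on $X_{k-1}$.
\begin{itemize}
\item If $k\not\equiv j$, we keep the target and put $F(x)=F(r_k(x))$.
\item If $k\equiv j$, we attach a copy of $Z^i_k$ by its base point at every point of the target. We let $F(x)$ be the point $e^i_k(x)$ in the copy attached at $F(s^i_k(x))$.
\end{itemize}
In both cases the old target is isometrically embedded in the new one, and the new map extends the old one. In the limit we obtain a map on $X$. Its target is a tree of relators if $i=1$, and a tree if $i=2$. Let $f$ be the product of the $120$ maps $F^i_j$.

{\bf Step 2: The upper bound.}
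We claim that $F=F^i_j$ has speed at most $84$ at every level, and at most $\varepsilon$ at level $k-1$ whenever $k\equiv j$.

This is clear below level $j$, where $F$ is constant. Let $k\equiv j$, and assume the claim below level $k$. By Lemma~\ref{lem:layer}(1) and (2), the speed of $F$ at level $k$ is at most $\max\{14,5\varepsilon\}=14$. For $1\le n\le 59$ we have $F=F\circ r_{k+1}\circ\dots\circ r_{k+n}$ on $X_{k+n}$. By Proposition~\ref{prop:retract}, the speed at level $k+n$ is at most $84\,\theta^n$. The claim follows.

Since $X$ is a geodesic space, $f$ is Lipschitz with constant $120\cdot84=10080$.

{\bf Step 3: The lower bound.}
Let $x,y\in X_k$ with $k\ge1$. Write $r=r_k$ and $\delta=\delta_k(x,y)$. We claim that
\begin{equation}\label{eq:gain}
d(f(x),f(y))\ge d(f(r x),f(r y))+\delta/54 .
\end{equation}
The factors with $j\not\equiv k$ contribute the same amount to the two distances. So let $j\equiv k$, and write $F=F^i_j$ and $s=s^i_k$.

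If $F(sx)=F(sy)$, then $F(x)$ and $F(y)$ lie in the same copy of $Z^i_k$. Otherwise they lie in different copies, and a geodesic between them passes through both base points. In either case
\begin{equation}\label{eq:attach}
d(F(x),F(y))\ge d(F(sx),F(sy))+\Delta_i .
\end{equation}

Next we compare $s$ with $r$. Join $x$ to a point $z\in X_{k-1}$ by a path of length $|x|$ along edges of level $k$. Its images under $s$ and $r$ run along edges of level $k-1$, end at $z$, and have lengths at most $5|x|$ and $4|x|$. By Step~2 we get $d(F(sx),F(rx))\le9\varepsilon|x|$, and likewise for $y$. In the first case of \eqref{eq:dichotomy}, this gives
\begin{equation}\label{eq:loss}
d(F(sx),F(sy))\ge d(F(rx),F(ry))-9\varepsilon\delta .
\end{equation}
In the second case, Step~2 gives $d(F(rx),F(ry))\le4\varepsilon\delta$, so \eqref{eq:loss} holds trivially.

We add \eqref{eq:attach} and \eqref{eq:loss} for $i=1,2$ and apply Lemma~\ref{lem:layer}(3). Since $1/27-18\varepsilon\ge1/54$, this proves \eqref{eq:gain}.

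By induction on $k$, the inequalities \eqref{eq:upper} and \eqref{eq:gain} yield $d(x,y)\le270\,d(f(x),f(y))$ on $X_k$. As $X=\bigcup_kX_k$, the theorem is proved.
\end{proof}

\section{Coarse invariants of $G(\Gamma)$}\label{sec:coarse}

We first relate a tree of relators $Y$ to its blocks. For a block $Q$ and a point $y\in Y$, let $y_Q$ be the point of $Q$ nearest to $y$. Let $*_Q$ be the point by which $Q$ was attached. Then
\[
d(y,z)=\sum_Q d(y_Q,z_Q),
\]
and only finitely many terms are nonzero.

Suppose that each block has a $1$--Lipschitz map $\varphi_Q$ to a tree $T_Q$. Repeat the construction of $Y$ with $T_Q$ in place of $Q$, attaching $T_Q$ by the point $\varphi_Q(*_Q)$ at the image of the old attaching point. This produces a tree $T$ and a $1$--Lipschitz map $\varphi\colon Y\to T$ such that
\begin{equation}\label{eq:replace}
d(\varphi(y),\varphi(z))=\sum_Q d(\varphi_Q(y_Q),\varphi_Q(z_Q)).
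\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
Choose points $p,q$ at distance $g/4$ on a cycle of length $g$. The map $x\mapsto(d(p,x),d(q,x))$ to $(\R^2,\ell^1)$ has $1$--Lipschitz coordinates and does not decrease distances. An interval clearly has such a map as well. By \eqref{eq:replace}, each of the $60$ trees of relators in Theorem~\ref{thm:main} has a bi-Lipschitz embedding into a product of two trees.
\end{proof}

Let $\pi\colon Y\to T$ be the map obtained as above from the functions $\varphi_Q=d(*_Q,\cdot)\colon Q\to[0,\infty)$.

\begin{lem}\label{lem:radial}
\begin{enumerate}
\item For all $y,z\in Y$ we have $d(y,z)\le d(\pi(y),\pi(z))+\max_Q d(y_Q,z_Q)$.
\item If $V\subseteq Y$ and $\pi(V)$ has diameter at most $R$, then $V$ lies in the $4R$--neighbourhood of one block or of the root.
\end{enumerate}
\end{lem}

\begin{proof}
Say that $Q$ \emph{splits} $y$ and $z$ if $y_Q$, $z_Q$ and $*_Q$ are distinct. Then geodesics from the root to $y$ and to $z$ both enter $Q$, and they share no block afterwards. So at most one block splits $y$ and $z$. Every other block contributes the same amount to $d(y,z)$ and to $d(\pi(y),\pi(z))$. This proves (1).

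For (2), fix $y\in V$. If $y$ is the root, then $V$ lies within $R$ of $y$. Otherwise, let $Q$ be the first block crossed on the way from the root to $y$ such that $d(y,Q)\le R$. Let $z\in V$. If no block splits $y$ and $z$, then $d(y,z)\le R$. If $Q'$ splits them, then
\[
d(y,Q')+d(z,Q')+\bigl|d(*_{Q'},y_{Q'})-d(*_{Q'},z_{Q'})\bigr|=d(\pi(y),\pi(z))\le R .
\]
So $Q'$ equals $Q$ or comes after it. In the first case $d(z,Q)\le R$. In the second case $d(*_{Q'},y_{Q'})\le d(y,Q)\le R$, and hence $d(y,z)\le3R$. In all cases $d(z,Q)\le4R$.
\end{proof}

We use the fibering theorems of Brodskiy--Dydak--Levin--Mitra and Dadarlat--Guentner in the following special case. Uniform property A is called equi-exactness in \cite{DG07}.

\begin{thm}[\cite{BDLM08,DG07}]\label{thm:fibering}
Let $P$ be a Lipschitz map from $G$ to a finite product of trees. Let $\mathcal V_R$ be the family of preimages under $P$ of sets of diameter at most $R$.
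\begin{enumerate}
\item Suppose that there are $n$ and a function $D$ such that, for all $r,R>0$, every member of $\mathcal V_R$ is covered by $n+1$ families of $r$--separated sets of diameter at most $D(r,R)$. Then $G$ has finite asymptotic dimension. If $D$ is affine, then $G$ has finite asymptotic Assouad--Nagata dimension.
\item If each family $\mathcal V_R$ has property A uniformly, then $G$ has property A.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
The relators embed isometrically into $X$. So each property passes from $G$ to the relators uniformly, and the compression of $G$ is at most that of the relators. For the converse we may add $[0,1]$ to the family of relators, as this affects none of the properties.

Let $P$ be the restriction to $G$ of the map $f$ from Theorem~\ref{thm:main}, followed by $\pi$ on each tree of relators. This is a Lipschitz map to a product of $120$ trees.

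{\bf Properties (1)--(3).} By Theorem~\ref{thm:main} and Lemma~\ref{lem:radial}(2), every member of $\mathcal V_R$ has a $(C,CR)$--quasi-isometric embedding into a product of at most $60$ relators, for a universal constant $C$. Each of the three properties passes from a family to the family of such products. It then passes to $\mathcal V_R$ through these embeddings. For (1) and (2), let $D_0(r)$ be an $n$--dimensional control function for the products. Then Theorem~\ref{thm:fibering}(1) applies with this $n$ and with $D(r,R)=C\,D_0(Cr+CR)+C^2R$, which is affine if $D_0$ is. For (3) we apply Theorem~\ref{thm:fibering}(2).

{\bf Properties (4)--(6) and compression.} By Theorem~\ref{thm:main} and Lemma~\ref{lem:radial}(1), there is a universal $\eta>0$ such that for all $x,y\in G$ one of the following holds:
\begin{itemize}
\item[(a)] $d(P(x),P(y))\ge\eta\, d(x,y)$;
\item[(b)] in one of the trees of relators, the images of $x$ and $y$ project to points of one block at distance at least $\eta\, d(x,y)$.
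\end{itemize}

Uniform coarse embeddings of graphs are uniformly Lipschitz on the vertices. After extending along geodesics over the edges and rescaling, we may assume that the given embeddings $\varphi_Q$ of the blocks are $1$--Lipschitz. Let $\omega$ be a common nondecreasing lower control function for them.

Suppose that the $\varphi_Q$ take values in $L^p$ spaces. For each tree of relators $Y$, consider the map
\[
y\mapsto\bigl(\varphi_Q(y_Q)-\varphi_Q(*_Q)\bigr)_Q
\]
to the $\ell^p$--sum of these spaces. These maps are $1$--Lipschitz. In case (b), one of them separates the images of $x$ and $y$ by at least $\omega(\eta\, d(x,y))$. To handle case (a), we compose $P$ with embeddings of the trees. Every tree embeds isometrically into an $L^1$ space. It also has Hilbert compression $1$ \cite{GK04}, and hence $L^p$ compression $1$, because a Hilbert space embeds isometrically into an $L^p$ space. Taking all these maps together proves (4), (5) and the equality of compressions.

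Finally, suppose that the $\varphi_Q$ take values in products of $m$ trees. We apply \eqref{eq:replace} to each coordinate. Together with $P$, this gives a quasi-isometric embedding of $G$ into a product of $120+60m$ trees, which proves (6).
\end{proof}

\section{Lipschitz free spaces of classical small cancellation groups}\label{sec:free}

In this section the relators are cycles. We construct a Lipschitz choice of real $1$--chains from $o$ to the points of $X$. For hyperbolic groups, such chains are provided by Mineyev's homological bicombing \cite{Min01}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $E$ be the set of edges of $X$, with their orientations. A piecewise geodesic path $\alpha$ defines a chain $[\alpha]\in\ell^1(E)$, whose coefficient at an edge is the signed length travelled along it. For $x\in X$, let $\mu_x$ be the Dirac mass if $x$ is a vertex, and interpolate linearly along edges. If $\alpha$ runs from $x$ to $y$, then $\partial[\alpha]=\mu_y-\mu_x$.

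We define $\psi_k\colon X_k\to\ell^1(E)$, equal to zero on $X_{k-1}$, such that
\[
\partial\psi_k(x)=\mu_x-\mu_{r_k(x)} .
\]
Let $\Theta$ be a cell of level $k$. If $\Theta$ is a single edge, let $\psi_k(x)$ be the chain of the arc from $r_k(x)$ to $x$.

If $\Theta$ is a cycle, identify $U_\Theta$ with $(-g/2,g/2)$ so that $c=0$. Let $\zeta$ be the fundamental cycle of $\Theta$ with the corresponding orientation. For $x\in U_\Theta$, let $\alpha_x$ be the arc in $U_\Theta$ from $r_k(x)$ to $x$, and put
\[
\psi_k(x)=[\alpha_x]-\tfrac12\operatorname{sign}(x)\max\{0,\,6t(x)-2\}\,\zeta .
\]
The limit of $[\alpha_x]$ as $x\to g/2$ exceeds its limit as $x\to-g/2$ by $\zeta$. So $\psi_k$ extends continuously over the point of $\Theta$ opposite to $c$.

Where $t\le1/3$, the chain $\psi_k(x)$ is the reversed descending arc of $x$. Hence $\psi_k$ is well defined on $X_k$ by Remark~\ref{rem:glue}. Since $r_k$ has speed at most $4$ and $\|\zeta\|_1=g$, the speed of $\psi_k$ at level $k$ is at most $1+4+3=8$.

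Define $\Phi(o)=0$, and inductively $\Phi=\Phi\circ r_k+\psi_k$ on $X_k$. Then $\partial\Phi(x)=\mu_x-\mu_o$. By Proposition~\ref{prop:retract}, the speed of $\Phi$ at any level is at most $\sum_{n\ge0}8\cdot6\theta^n$. So $\Phi$ is Lipschitz.

By the universal property of the Lipschitz free space, there is a bounded linear map $L\colon\mathcal F(G)\to\ell^1(E)$ with $L(\mu_x-\mu_o)=\Phi(x)$ for all $x\in G$. The boundary map $\partial\colon\ell^1(E)\to\mathcal F(G)$ is bounded, and $\partial\circ L$ is the identity. Thus $\mathcal F(G)$ is isomorphic to a complemented subspace of $\ell^1$. By Pe\l czy\'nski's theorem \cite{Pel60}, every infinite-dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$.
\end{proof}

\end{document}
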